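\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\FG}{\mathcal{FG}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{exm}{Example}

\begin{document}

\title[Maximal portfolios]{Maximal portfolios and the vertices of the unit simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which functionally generated portfolios cannot be beaten? Call a portfolio maximal if no other function of the market weights has bounded drawdown relative to it on every compact subset of the unit simplex. Wong gave an integral test that is sufficient for maximality under symmetry and smoothness, and posed the problem of characterizing the maximal functionally generated portfolios. We solve this problem. A functionally generated portfolio is maximal if and only if its generating function vanishes at every vertex of the simplex. Neither symmetry nor smoothness is assumed. We also determine every allocation that a dominating portfolio can hold. The answer changes when the market cannot make large jumps. Under a bound on one-period returns, constant-weighted portfolios have a phase transition at an explicit largest weight between $1/2$ and $1$. In continuous time, maximality is equivalent to a recurrence property. There the integral test, which is known to be necessary for two stocks, is not necessary for three or more.
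\end{abstract}

\maketitle

\section{Introduction}

Let us first fix the pathwise framework of stochastic portfolio theory. Background can be found in \cite{F02,PW16,W15}. The financial vocabulary is a convenience. The underlying problem is to find the maximal elements of a partial order on positive concave functions.

There are $n\ge2$ stocks. Their market weights form a sequence $\mu(0),\mu(1),\ldots$ in the open unit simplex
\[
\Delta:=\Big\{p\in\rr^n:\ p_i>0\text{ for all }i,\ \sum_{i=1}^n p_i=1\Big\},
\]
whose vertices are $e_1,\ldots,e_n$ and whose barycenter is $\bar e$. No probability model is imposed. A \emph{portfolio} is a Borel map $\pi:\Delta\to\overline\Delta$. When the market moves from $p$ to $q$, the value of the portfolio relative to the market is multiplied by
\[
R_\pi(q\mid p):=\sum_{i=1}^n\pi_i(p)\frac{q_i}{p_i}.
\]
Thus the relative value process is given by $V_\pi(0)=1$ and $V_\pi(t+1)=V_\pi(t)R_\pi(\mu(t+1)\mid\mu(t))$.

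The portfolio is \emph{generated} by a concave function $\Phi:\Delta\to(0,\infty)$ if
\begin{equation}\label{eq:gen}
R_\pi(q\mid p)\ge\frac{\Phi(q)}{\Phi(p)}\qquad\text{for all }p,q.
\end{equation}
We write $\FG$ for the class of such portfolios. Every generating function extends continuously to $\overline\Delta$ \cite[Theorem 10.3]{R70}, so the numbers $\Phi(e_i)\ge0$ are well defined.

By \eqref{eq:gen}, a portfolio in $\FG$ cannot fall far behind the market while the weights stay in a compact set. Unless $\Phi$ is affine, it also gains from volatility. One may ask whether it can in turn be beaten in the same way. The following definition is due to Wong \cite{W15}.

\begin{defn}\label{def:dom}
A portfolio $\tau$ \emph{dominates $\pi$ on compacts}, written $\tau\succeq\pi$, if for every compact $K\subset\Delta$ there is an $\epsilon>0$ such that $V_\tau(t)\ge\epsilon V_\pi(t)$ for all $t$ and all market sequences in $K$. We call $\pi$ \emph{maximal} if $\tau\succeq\pi$ implies $\tau=\pi$. We call it \emph{maximal in $\FG$} if this implication holds for all $\tau\in\FG$.
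\end{defn}

Wong proved \cite[Theorem 1.1]{W15} that if $\Phi$ is symmetric and $C^2$, and
\begin{equation}\label{eq:wong}
\int_0^1\frac{dt}{\Phi(te_i+(1-t)\bar e)^2}=\infty,\qquad i=1,\ldots,n,
\end{equation}
then no other $C^1$ portfolio dominates $\pi$. He then asked for a characterization of the maximal portfolios of $\FG$ \cite[Problem 4.7]{W15}. Our main result is the answer. Theorem \ref{thm:general} below extends it to markets confined to an arbitrary convex domain.

\begin{thm}\label{thm:main}
Let $\pi$ be generated by a positive concave function $\Phi$ on $\Delta$.
\begin{enumerate}[(i)]
\item The portfolio $\pi$ is maximal if and only if it is maximal in $\FG$, and this happens if and only if
\[
\Phi(e_1)=\cdots=\Phi(e_n)=0.
\]
\item Fix $p\in\Delta$ and $w\in\overline\Delta$. There is a portfolio $\tau\succeq\pi$ with $\tau(p)=w$ if and only if
\begin{equation}\label{eq:sell}
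w_i\ge\pi_i(p)-\frac{\Phi(e_i)\,p_i}{\Phi(p)},\qquad i=1,\ldots,n.
\end{equation}
\item If $\Phi$ is not affine, then $\Phi(p)-\sum_i\Phi(e_i)p_i$ generates a maximal portfolio that dominates $\pi$. If $\Phi$ is affine, then every member of $\FG$ dominates $\pi$.
\end{enumerate}
\end{thm}

The affine function $\sum_i\Phi(e_i)p_i$ represents a buy-and-hold position contained in $\pi$. Inequality \eqref{eq:sell} says that this position is all that a dominating portfolio can sell.

The idea of the proof is as follows. If $\tau\succeq\pi$, then $\tau$ is generated by a concave function $\Psi$. Normalize so that $\Psi(p)=\Phi(p)$, and compare the two portfolios over a single jump back to $p$. The comparison shows that the difference quotients of $\Phi-\Psi$ increase along every ray from $p$. Hence any difference between $\tau(p)$ and $\pi(p)$ produces an affine function that lies below $\Phi$ and is positive at some vertex.

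This argument needs long jumps, and the answer is different without them. Put
\[
d(p,q):=\max_{i,j}\log\frac{q_i/p_i}{q_j/p_j}.
\]
So $d(p,q)\le\lambda$ means that the gross returns of any two stocks differ by a factor of at most $e^\lambda$. We define \emph{$\lambda$-domination} and \emph{$\lambda$-maximality} as in Definition \ref{def:dom}, using only sequences with $d(\mu(t),\mu(t+1))\le\lambda$ for all $t$. Let $\Gamma_i:=\{te_i+(1-t)\bar e:0\le t<1\}$ be the segment from the barycenter to the $i$th vertex.

\begin{thm}\label{thm:bounded}
Let $0<\lambda<\infty$ and
\[
\theta_\lambda:=1-\frac1\lambda+\frac1{e^\lambda-1}.
\]
\begin{enumerate}[(i)]
\item Let $\pi$ be any portfolio. Suppose that, for each $i$, we have $\pi_i(p)\le\theta_\lambda$ for all $p\in\Gamma_i$ close enough to $e_i$. Then $\pi$ is $\lambda$-maximal.
\item The constant-weighted portfolio $\pi\equiv w$ is $\lambda$-maximal if and only if $\max_iw_i\le\theta_\lambda$.
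\end{enumerate}
\end{thm}

The threshold $\theta_\lambda$ increases from $1/2$ to $1$ as $\lambda$ goes from $0$ to $\infty$. The upper end agrees with Theorem \ref{thm:main}. The lower end corresponds to continuous markets.

For a continuous semimartingale $\mu$ and a $C^2$ function $\Phi$, Fernholz's formula \cite[Theorem 3.1.5]{F02} reads
\[
\log V_\pi(t)=\log\frac{\Phi(\mu(t))}{\Phi(\mu(0))}-\frac12\int_0^t\frac{\Hess\Phi}{\Phi}(d\mu,d\mu).
\]
The natural order on generating functions is then
\begin{equation}\label{eq:hess}
\frac{\Hess\Psi}{\Psi}\le\frac{\Hess\Phi}{\Phi}.
\end{equation}
We say that $\Phi$ is \emph{maximal in continuous time} if \eqref{eq:hess} holds only for multiples $\Psi$ of $\Phi$. Section \ref{sec:cont} gives the meaning of \eqref{eq:hess} for arbitrary positive concave functions. It also defines a function $U$, which is the largest probability of steering the market into a fixed ball while $\pi$ stays growth optimal.

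\begin{thm}\label{thm:cont}
Let $\Phi$ be a positive concave function on $\Delta$.
\begin{enumerate}[(i)]
\item $\Phi$ is maximal in continuous time if and only if $U\equiv1$. This happens if and only if $U$ is bounded away from zero on $\Gamma_1\cup\cdots\cup\Gamma_n$.
\item For maximality in continuous time, \eqref{eq:wong} is sufficient, and vanishing at all vertices is necessary.
\item Let $n\ge3$ and $0<a<1/2$, and put
\[
\Phi_a(p):=\prod_{i=1}^np_i^{a/(n-1)},\qquad\widetilde\Phi_a(p):=\Phi_a(p)+\sum_{i<j}p_ip_j.
\]
Then $\widetilde\Phi_a$ is maximal in continuous time and $\Phi_a$ is not.
\end{enumerate}
\end{thm}

Both functions in (iii) are concave, symmetric and real analytic on $\Delta$. On $\Gamma_i$, at distance $t$ from $e_i$, both are of order $t^a$. So \eqref{eq:wong} fails for both, and their ratio tends to one at the vertex. Therefore, for $n\ge3$, no test of the asymptotics of $\Phi$ along the segments $\Gamma_i$ can characterize maximality in continuous time. The criterion in (i) is exact, but unlike Theorem \ref{thm:main} it is not in closed form.

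\subsection{Discussion and comparison with previous work}

Functionally generated portfolios are due to Fernholz \cite{F99,F02}. Pal and Wong \cite{PW16} gave the pathwise definition \eqref{eq:gen}. They showed that $\FG$ consists of the portfolios that never lose to the market over a cycle. Wong \cite[Theorem 3.4]{W15} extended this to a functionally generated benchmark. Our Lemma \ref{lem:potential} is a version of these results and is proved in the same way, by Rockafellar's construction of a potential.

The closest earlier result is Wong's test \eqref{eq:wong}. It covers the equal-weighted and entropy-weighted portfolios. Its proof uses the relative concavity lemma of Chuaqui, Duren and Osgood \cite{CDO07}, which is the change of scale that we use in Section \ref{sec:cont}. The sufficiency statement in Theorem \ref{thm:cont}(ii) is Wong's argument with symmetry and smoothness removed. Wong also noted, using \cite{CDOS09}, that \eqref{eq:wong} is necessary in continuous time when $n=2$. Theorems \ref{thm:main} and \ref{thm:cont} show that this necessity extends neither to discrete time nor to more stocks. We know of no earlier characterization of the maximal portfolios of $\FG$.

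Two further ingredients are not new. Subtracting a constant from a generating function is a familiar way of increasing its drift, and Lemma \ref{lem:subtract} is a mild extension of this device. The function $U$ is a least excessive majorant in the sense of Dubins and Savage \cite{DS65}, and Theorem \ref{thm:cont}(i) is analogous to Brown's link between admissibility and recurrence \cite{B71}.

Xu and Cui have recently studied short selling \cite{XC26a} and restricted market dynamics \cite{XC26b} in the discrete-time theory. We do not use their results.

\subsection{Outline}

In Section \ref{sec:prelim} we rewrite domination as a pointwise inequality. Section \ref{sec:general} proves Theorem \ref{thm:main} on a general convex domain, together with a stability estimate. Theorem \ref{thm:bounded} is proved in Section \ref{sec:bounded} and Theorem \ref{thm:cont} in Section \ref{sec:cont}. Section \ref{sec:examples} applies the results to standard portfolios.

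\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and elementary facts}

Open sets, balls and affine functions are taken in the hyperplane $\{\sum_ix_i=1\}$. We write $f\asymp g$ if $f/g$ lies between two positive constants. Three facts will be used repeatedly.

\begin{enumerate}[(F1)]
\item For $p\in\Delta$, every affine function equal to $1$ at $p$ has the form $x\mapsto\sum_iw_ix_i/p_i$ for exactly one vector $w$ with $\sum_iw_i=1$.
\item A nonnegative concave function on an open convex set is either identically zero or everywhere positive.
\item Call $h$ \emph{quasi-concave} if its superlevel sets are convex. The convex hull of $\bigcup_i\Gamma_i$ is $\Delta$. Hence a quasi-concave function has the same infimum over $\Delta$ as over $\bigcup_i\Gamma_i$.
\end{enumerate}

\subsection{Portfolios on a convex domain}

Let $D\subseteq\Delta$ be nonempty, open and convex. A \emph{portfolio on $D$} is a Borel map $\pi:D\to\rr^n$ such that $\sum_i\pi_i=1$ and $R_\pi(q\mid p)>0$ for all $p,q\in D$. Short positions are thus allowed as long as they cannot cause ruin. For $D=\Delta$ the positivity condition says that $\pi$ takes values in $\overline\Delta$, so we recover the earlier definition.

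Generation, domination and maximality on $D$ are defined as before, with $D$ in place of $\Delta$. In the next lemma, $\lambda=\infty$ gives ordinary domination.

\begin{lemma}\label{lem:potential}
Let $\pi,\tau$ be portfolios on $D$ and let $\lambda\in(0,\infty]$. Then $\tau$ $\lambda$-dominates $\pi$ if and only if there is a function $h:D\to(0,\infty)$ such that
\begin{equation}\label{eq:potential}
h(q)R_\pi(q\mid p)\le h(p)R_\tau(q\mid p)\qquad\text{whenever }d(p,q)\le\lambda.
\end{equation}
Every such $h$ is locally Lipschitz.
\end{lemma}

\begin{proof}
Suppose \eqref{eq:potential} holds. If the ball of radius $r$ about $p$ lies in $D$, then positivity of the affine function $R_\pi(\cdot\mid p)$ gives $\abs{R_\pi(q\mid p)-1}\le\norm{q-p}/r$. The same bound holds for $\tau$. So for $q$ near $p$,
\[
\frac{h(q)}{h(p)}\le\frac{r+\norm{q-p}}{r-\norm{q-p}}.
\]
Exchanging $p$ and $q$ shows that $\log h$ is locally Lipschitz. Multiplying \eqref{eq:potential} along a market sequence gives $V_\tau(t)/V_\pi(t)\ge h(\mu(t))/h(\mu(0))$. The right side is bounded away from zero on compact sets.

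Conversely, suppose $\tau$ $\lambda$-dominates $\pi$. Consider finite paths in $D$ whose steps have $d\le\lambda$. Any two points are joined by such a path. Define the weight of a path to be the product of $R_\tau/R_\pi$ over its steps. A closed path has weight at least one, since otherwise repeating it would contradict domination on a finite set.

Fix $p_0\in D$ and let $h(p)$ be the infimum of the weights of paths from $p_0$ to $p$. If some path from $p$ to $p_0$ has weight $\rho$, then $h(p)\ge1/\rho>0$. Appending one step to a path gives \eqref{eq:potential}.
\end{proof}

\section{Convex minorants and maximality}\label{sec:general}

Throughout this section $\pi$ is generated by $\Phi$ on $D$. Put
\[
L_p:=\Phi(p)R_\pi(\cdot\mid p).
\]
By \eqref{eq:gen}, this affine function lies above $\Phi$ and touches it at $p$. We start with a way of producing dominating portfolios.

\begin{lemma}\label{lem:subtract}
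Let $g\ge0$ be convex on $D$, and suppose $\Psi:=\Phi-g>0$. For each $p$ let $M_p\le g$ be an affine function with $M_p(p)=g(p)$, chosen in a Borel way. Define $\tau$ by
\[
\Psi(p)R_\tau(\cdot\mid p)=L_p-M_p.
\]
Then $\tau$ is a portfolio on $D$, it is generated by $\Psi$, and $\tau\succeq\pi$.
\end{lemma}

\begin{proof}
The function $L_p-M_p$ lies above $\Psi$ and touches it at $p$. By (F1), $\tau$ is well defined and is generated by $\Psi$. Let $h=\Psi/\Phi$. Since $L_p\ge\Phi$ and $g\ge0$,
\[
h(q)L_p(q)=L_p(q)-g(q)\frac{L_p(q)}{\Phi(q)}\le L_p(q)-g(q)\le L_p(q)-M_p(q).
\]
Dividing by $\Phi(p)$ gives \eqref{eq:potential}.
\end{proof}

For $p\in D$ and a vector $w$ with $\sum_iw_i=1$, define the affine function
\[
A_{p,w}(x):=\Phi(p)\sum_{i=1}^n\big(\pi_i(p)-w_i\big)\frac{x_i}{p_i}.
\]
It vanishes at $p$, and by (F1) every affine function that vanishes at $p$ has this form. The following inequality is the main step of the paper.

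\begin{prop}\label{prop:key}
If $\tau\succeq\pi$ on $D$, then $A_{p,\tau(p)}\le\Phi$ on $D$ for every $p\in D$.
\end{prop}

\begin{proof}
Fix $p,x\in D$ and write $A=A_{p,\tau(p)}$. Take $h$ from Lemma \ref{lem:potential}, normalized so that $h(p)=1$. Put $\Psi=h\Phi$ and $K_r=\Psi(r)R_\tau(\cdot\mid r)$ for $r\in D$. Then \eqref{eq:potential} becomes
\begin{equation}\label{eq:LK}
h(q)L_r(q)\le K_r(q),\qquad q,r\in D.
\end{equation}
As $L_r\ge\Phi$, the affine function $K_r$ lies above $\Psi$, and it touches $\Psi$ at $r$. Hence $\Psi$ is concave. Note also that $A=L_p-K_p$.

Let $\gamma(t)=p+t(x-p)$ for $0\le t\le1$, and set
\[
\phi=\Phi\circ\gamma,\qquad\psi=\Psi\circ\gamma,\qquad u=\phi-\psi.
\]
These functions are Lipschitz. At almost every $t$ both $\phi$ and $\psi$ are differentiable, and then their supporting lines are tangents:
\[
L_{\gamma(t)}(p)=\phi(t)-t\phi'(t),\qquad K_{\gamma(t)}(p)=\psi(t)-t\psi'(t).
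\]
Apply \eqref{eq:LK} to the jump from $r=\gamma(t)$ to $q=p$. We get $u(t)\le tu'(t)$ almost everywhere. Therefore $u(t)/t$ is nondecreasing on $(0,1]$.

Now apply \eqref{eq:LK} to the opposite jump, from $r=p$ to $q=\gamma(t)$. Since $A(\gamma(t))=tA(x)$, it gives
\[
1-h(\gamma(t))\ge\frac{tA(x)}{L_p(\gamma(t))}.
\]
Combining the two conclusions, for $0<t\le1$,
\[
\Phi(x)\ge u(1)\ge\frac{u(t)}t=\phi(t)\,\frac{1-h(\gamma(t))}t\ge\frac{\phi(t)}{L_p(\gamma(t))}\,A(x).
\]
The last fraction tends to one as $t\downarrow0$.
\end{proof}

Let $\check\Phi$ be the supremum of the affine functions that lie below $\Phi$ on $D$. This is the largest convex minorant of $\Phi$, and $0\le\check\Phi\le\Phi$.

\begin{thm}\label{thm:general}
Let $\pi$ be generated by $\Phi$ on $D$.
\begin{enumerate}[(i)]
\item There is a portfolio $\tau\succeq\pi$ on $D$ with $\tau(p)=w$ if and only if $A_{p,w}\le\Phi$ on $D$. In that case $\tau$ can be chosen functionally generated.
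\item The portfolio $\pi$ is maximal on $D$ if and only if $\check\Phi\equiv0$. The same criterion holds for maximality among functionally generated portfolios.
\item If $\Phi$ is not affine, then $\Phi-\check\Phi$ generates a maximal portfolio on $D$ that dominates $\pi$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Necessity is Proposition \ref{prop:key}. Conversely, let $A=A_{p,w}\le\Phi$. The function $\Phi-A$ is concave, nonnegative and positive at $p$, so it is positive by (F2). Apply Lemma \ref{lem:subtract} with $g=\max(A,0)$. Take $M_r=A$ if $A(r)>0$ or $r=p$, and $M_r=0$ otherwise. The resulting portfolio has $\tau(p)=w$.

(ii) By (i), either kind of maximality fails exactly when $\Phi$ has a nonzero affine minorant that vanishes at some point of $D$. Such a minorant is positive somewhere in $D$, and so $\check\Phi\not\equiv0$.

Conversely, suppose $\check\Phi\not\equiv0$. Then there are an affine $A\le\Phi$ and a point $p\in D$ with $A(p)>0$. If $A$ is not constant, then $A-A(p)$ is a minorant of the required kind. If $A$ is constant, then any sufficiently small nonzero affine function vanishing at $p$ will do, because $D$ is bounded.

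(iii) The function $\Phi-\check\Phi$ is concave and nonnegative. It is not identically zero, since $\Phi$ is not affine. So it is positive. Lemma \ref{lem:subtract}, with $g=\check\Phi$ and the subgradient of least norm, gives a dominating portfolio generated by it. If $A\le\Phi-\check\Phi$ is affine, then $A+\check\Phi$ is a convex minorant of $\Phi$, and hence $A\le0$. Maximality now follows from (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $D=\Delta$. By concavity and continuity, an affine function $A$ lies below $\Phi$ if and only if $A(e_i)\le\Phi(e_i)$ for all $i$. It follows that $\check\Phi(p)=\sum_i\Phi(e_i)p_i$. It also follows that $A_{p,w}\le\Phi$ is equivalent to \eqref{eq:sell}. Theorem \ref{thm:general} now gives everything except the last sentence of (iii).

If $\Phi$ is affine, then $R_\pi(q\mid p)=\Phi(q)/\Phi(p)$. For any $\tau$ generated by a function $\Psi$, inequality \eqref{eq:potential} then holds with $h=\Psi/\Phi$.
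\end{proof}

Theorem \ref{thm:main} allows the market to come arbitrarily close to the boundary. The next estimate shows that little is gained by ruling this out.

\begin{cor}\label{cor:stable}
Let $\pi$ be generated by $\Phi$ on $\Delta$, and let $0<\epsilon\le1/(2n)$. Put
\[
v_i=n\epsilon\,\bar e+(1-n\epsilon)e_i,\qquad\omega=\max_i\Phi(v_i).
\]
Suppose a portfolio $\tau$ dominates $\pi$ on the domain $\{p\in\Delta:\min_ip_i>\epsilon\}$. Then
\[
\norm{\tau(p)-\pi(p)}_1\le\frac{6\omega}{\Phi(p)}\qquad\text{whenever }\min_ip_i\ge2\epsilon.
\]
\end{cor}

\begin{proof}
The domain is the open simplex with vertices $v_1,\ldots,v_n$. Let $A=A_{p,\tau(p)}$. Proposition \ref{prop:key} gives $A(v_i)\le\omega$ for all $i$.

We have $p=\sum_i\beta_iv_i$ with $\beta_i=(p_i-\epsilon)/(1-n\epsilon)\ge\epsilon/(1-n\epsilon)$. Since $A(p)=0$ and $\bar e$ is the average of the $v_i$,
\[
\omega=\sum_i\beta_i\big(\omega-A(v_i)\big)\ge\frac{n\epsilon}{1-n\epsilon}\big(\omega-A(\bar e)\big)\ge-\frac{n\epsilon A(\bar e)}{1-n\epsilon}.
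\]
Therefore
\[
A(e_i)=\frac{A(v_i)-n\epsilon A(\bar e)}{1-n\epsilon}\le3\omega.
\]
This says that $\pi_i(p)-\tau_i(p)\le3\omega p_i/\Phi(p)$. The $\ell^1$ distance is twice the sum of the positive parts of these differences.
\end{proof}

\section{Markets with bounded returns}\label{sec:bounded}

For $s\ne0$ let
\[
\alpha(s):=\frac1s-\frac1{e^s-1},
\]
and put $\alpha(0)=1/2$. This function is continuous. It is strictly decreasing on $\rr$, because $\alpha'(s)=(2\sinh(s/2))^{-2}-s^{-2}<0$ for $s\ne0$. We have $\theta_\lambda=1-\alpha(\lambda)$.

The sufficient condition rests on a minimum principle for an inequality with an advanced argument.

\begin{lemma}\label{lem:delay}
Let $k:\rr\to(0,\infty)$ be locally Lipschitz and let $z_0\in\rr$. Suppose that for almost every $z\le z_0$ with $k(z+\lambda)>k(z)$ we have
\[
k'(z)\ge\frac{k(z+\lambda)-k(z)}\lambda.
\]
Then $k(z)\ge\min_{[z_0,z_0+\lambda]}k$ for all $z\le z_0$.
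\end{lemma}

\begin{proof}
Suppose the conclusion fails at some $z$. Let $z_1$ be the largest minimizer of $k$ on $[z,z_0+\lambda]$. Then $z_1<z_0$, and $k>k(z_1)$ on $(z_1,z_1+\lambda]$.

We claim that $k(y)<k(y+\lambda)$ for all $y\le z_1$. This holds at $y=z_1$. If it fails somewhere, let $z_2<z_1$ be the largest point of failure. By hypothesis, $k$ is strictly increasing on $[z_2,z_1]$. Hence $k>k(z_2)$ on $(z_2,z_1+\lambda]$. This interval contains $z_2+\lambda$, which contradicts the choice of $z_2$.

Consequently, both $k$ and
\[
W(y):=k(y)-\frac1\lambda\int_y^{y+\lambda}k
\]
are nondecreasing on $(-\infty,z_1]$. Being positive and monotone, $k$ has a finite limit at $-\infty$. Thus $W(y)\to0$ as $y\to-\infty$, and so $W(z_1)\ge0$. But $W(z_1)<0$ by the choice of $z_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
(i) Let $\tau$ $\lambda$-dominate $\pi$, and take $h$ from Lemma \ref{lem:potential}. It suffices to prove that $h$ is constant. Indeed, the affine function $R_\tau(\cdot\mid p)-R_\pi(\cdot\mid p)$ is then nonnegative near $p$ and zero at $p$. It must vanish identically, and so $\tau(p)=\pi(p)$.

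First consider $h$ on a segment, and suppose it attains its minimum over the segment at an interior point $p$. Near $p$,
\[
h(p)\le h(q)\le h(p)\frac{R_\tau(q\mid p)}{R_\pi(q\mid p)}.
\]
A ratio of positive affine functions is constant or strictly monotone along a segment. The ratio above has a local minimum at $p$, so it is constant. Hence $h=h(p)$ near $p$ on the segment, and by connectedness on the whole segment. This has two consequences. The function $h$ is quasi-concave, and it is constant if it attains its infimum over $\Delta$. By (F3), it remains to show that $h$ attains its infimum over each $\Gamma_i$.

Take $i=1$. Let $p(z)\in\Delta$ be proportional to $(1,e^z,\ldots,e^z)$. Then $\Gamma_1=\{p(z):z\le0\}$ and $d(p(z),p(z'))=\abs{z-z'}$. Write
\[
k(z)=h(p(z)),\qquad a(z)=1-\pi_1(p(z)),\qquad b(z)=1-\tau_1(p(z)).
\]
For $\abs s\le\lambda$, inequality \eqref{eq:potential} reads
\[
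k(z+s)\big(1+a(z)(e^s-1)\big)\le k(z)\big(1+b(z)(e^s-1)\big).
\]
Equality holds at $s=0$. So $k'=(b-a)k$ wherever $k$ is differentiable. Using this to eliminate $b$ from the case $s=\lambda$, we obtain
\[
k'(z)\ge\Big(a(z)+\frac1{e^\lambda-1}\Big)\big(k(z+\lambda)-k(z)\big)\qquad\text{for almost every }z.
\]
By hypothesis there is a $z_0\le-\lambda$ such that $a(z)\ge\alpha(\lambda)$ for all $z\le z_0$. For such $z$ the first factor on the right is at least $1/\lambda$. By Lemma \ref{lem:delay}, the infimum of $k$ over $(-\infty,0]$ is attained in $[z_0,0]$.

(ii) Sufficiency is a special case of (i). For necessity, suppose $w_1>\theta_\lambda$. Write $w=(1-a,av)$, where $v=(v_2,\ldots,v_n)$ is a probability vector and $0\le a<a':=\alpha(\lambda)$. Put
\[
w'=(1-a',a'v),\qquad h(p)=\prod_{j\ge2}(p_j/p_1)^{(a'-a)v_j}.
\]
Let $d(p,q)\le\lambda$. Then
\[
\rho:=\sum_{j\ge2}v_j\frac{q_j/p_j}{q_1/p_1}\in[e^{-\lambda},e^\lambda].
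\]
The inequality of arithmetic and geometric means gives $h(q)/h(p)\le\rho^{a'-a}$. Also,
\[
\frac{R_{w'}(q\mid p)}{R_w(q\mid p)}=\frac{1-a'+a'\rho}{1-a+a\rho}.
\]
So \eqref{eq:potential} follows if $c\mapsto\log(1-c+c\rho)-c\log\rho$ is nondecreasing on $[0,a']$. We may assume $\rho\ne1$. The derivative equals
\[
\frac{\rho-1}{1-c+c\rho}-\log\rho=\frac{(\rho-1)\log\rho}{1-c+c\rho}\,\big(\alpha(\log\rho)-c\big).
\]
This is nonnegative, since $c\le\alpha(\lambda)\le\alpha(\log\rho)$. Thus $w'\ne w$ $\lambda$-dominates $w$.
\end{proof}

\section{Continuous markets}\label{sec:cont}

\subsection{Relative concavity and recurrence}

Fix a positive concave function $\Phi$ on $\Delta$. The \emph{scale} of an affinely parametrized segment $\gamma$ in $\Delta$ is
\[
s(t):=\int^t\frac{d\xi}{\Phi(\gamma(\xi))^2}.
\]

\begin{defn}\label{def:relconc}
A function $h:\Delta\to\rr$ is \emph{$\Phi$-concave} if on every segment it is a concave function of the scale. We say that $\Phi$ is \emph{maximal in continuous time} if every positive $\Phi$-concave function is constant.
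\end{defn}

If $\Phi$ and $\Psi$ are $C^2$ and $h=\Psi/\Phi$, then $(\Phi^2h')'=\Phi\Psi''-\Psi\Phi''$ along each segment. So $h$ is $\Phi$-concave exactly when \eqref{eq:hess} holds. In general we take $\Phi$-concavity of $\Psi/\Phi$ as the meaning of \eqref{eq:hess}. The next lemma shows that concavity of $\Psi$ is then automatic.

\begin{lemma}\label{lem:relconc}
Let $h\ge0$ be $\Phi$-concave. Then $h\Phi$ is concave. The function $h$ is continuous and quasi-concave, and it is either identically zero or everywhere positive.
\end{lemma}

\begin{proof}
On an open chord of $\Delta$, the function $h$ is an infimum of nonnegative functions $\ell=c_1+c_2s$. Write $\phi$ for $\Phi$ on the chord. The derivative of $\phi\ell$ is $\phi'\ell+c_2/\phi$. The distributional derivative of the latter is $\ell\phi''$, which is a nonpositive measure. So each $\phi\ell$ is concave, and hence so is $h\Phi$.

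Continuity follows, and the last assertion is (F2). Quasi-concavity holds because $s$ is increasing.
\end{proof}

We now define $U$. Fix a closed ball $B\subset\Delta$ of positive radius centered at $\bar e$. Let $U_0$ be the indicator of $B$, and put
\[
U_{k+1}(p):=\sup\big\{\vartheta U_k(x)+(1-\vartheta)U_k(y)\big\}.
\]
The supremum is over segments $[x,y]\subset\Delta$ containing $p$, and $\vartheta\in[0,1]$ is determined by $s(p)=\vartheta s(x)+(1-\vartheta)s(y)$. Since $p$ may be an endpoint, the functions $U_k$ increase to a limit $U$ with values in $[0,1]$.

\begin{rmk}
Suppose $\Phi$ is smooth. On a segment $\gamma$, run the market $\mu=\gamma(X)$, where $dX=(\log\Phi\circ\gamma)'(X)\,dt+dW$ for a Brownian motion $W$. By It\^o's formula, $\mu/V_\pi$ is a local martingale, so $\pi$ is growth optimal in this market. The scale function of $X$ is $s$, and $\vartheta$ is the probability of leaving the segment at $x$. Thus $U(p)$ is the best probability of reaching $B$ from $p$ by finitely many such moves.
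\end{rmk}

Passing to the limit in the recursion shows that $U$ is $\Phi$-concave. It equals $1$ on $B$, so by Lemma \ref{lem:relconc} it is positive. Moreover, induction on $k$ gives
\begin{equation}\label{eq:least}
h\ge\big(\min_Bh\big)\,U\qquad\text{for every $\Phi$-concave }h\ge0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cont}(i) and (ii)]
(i) If $\Phi$ is maximal in continuous time, then $U$ is constant, and so $U\equiv1$. In that case $U$ is of course bounded away from zero on $\bigcup_i\Gamma_i$.

Suppose now that $U$ is bounded away from zero on $\bigcup_i\Gamma_i$. By (F3), $\inf_\Delta U>0$. Let $h$ be positive and $\Phi$-concave, and put $h_0=h-\inf_\Delta h$. If $h_0\not\equiv0$, then $\min_Bh_0>0$ by Lemma \ref{lem:relconc}. Then \eqref{eq:least} gives $\inf_\Delta h_0>0$, which is absurd. So $h$ is constant.

(ii) Under \eqref{eq:wong}, the scale maps each $\Gamma_i$ onto a half-line. A nonnegative concave function on $[0,\infty)$ is nondecreasing. Hence $U\ge U(\bar e)=1$ on $\Gamma_i$, and (i) applies.

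If $\Phi(e_i)>0$, let $g(p)=\Phi(e_i)\max(p_i-1/2,0)$. Then $g$ is convex and $0\le g\le\Phi/2$. Along a segment, $\Phi^2(g/\Phi)'=g'\Phi-g\Phi'$ has distributional derivative $\Phi g''-g\Phi''\ge0$. So $1-g/\Phi$ is a positive, nonconstant, $\Phi$-concave function.
\end{proof}

\subsection{The integral test is not necessary}

We will use homogeneous coordinates. Extend $\Phi$ to $(0,\infty)^n$ with homogeneity of degree one, and extend $\Phi$-concave functions with homogeneity of degree zero.

Let $x(t)$, $0\le t\le1$, be a segment in $(0,\infty)^n$, and let $S(t)=\sum_ix_i(t)$. Its projection $x(t)/S(t)$ is a segment in $\Delta$ with affine parameter $\xi=tS(1)/S(t)$. Since $d\xi=S(0)S(1)S(t)^{-2}dt$, the scale of the projection is a constant multiple of $\int\Phi(x(t))^{-2}dt$. Hence Definition \ref{def:relconc} may be applied directly to segments in the orthant.

\begin{proof}[Proof of Theorem \ref{thm:cont}(iii)]
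Put $c=a/(n-1)$. The function $\Phi_a$ is concave because $nc<1$. So is $\sum_{i<j}p_ip_j=(1-\norm p^2)/2$.

\emph{The function $\Phi_a$ is not maximal.} For a tangent vector $v$ at $p$, put $\sigma_i=v_i/p_i$. Then
\[
-\frac{\Hess\Phi_a(v,v)}{\Phi_a}=c\sum_i\sigma_i^2-c^2\Big(\sum_i\sigma_i\Big)^2.
\]
Since $\sum_ip_i\sigma_i=0$, at most $n-1$ of the $\sigma_i$ are positive and at most $n-1$ are negative. Therefore $(\sum_i\sigma_i)^2\le(n-1)\sum_i\sigma_i^2$. It follows that the right side above is nondecreasing in $c$ on $[0,1/(2(n-1))]$. So \eqref{eq:hess} holds with $\Phi=\Phi_a$ and the smooth function $\Psi=\prod_ip_i^{1/(2(n-1))}$.

\emph{The function $\widetilde\Phi_a$ is maximal.} Let $U$ be the function associated with $\Phi=\widetilde\Phi_a$. It is symmetric, because $\Phi$ and $B$ are. Put
\[
F(r,y)=\Phi(r,1,y,\ldots,y),\qquad H(r,y)=U(r,1,y,\ldots,y),\qquad f(y)=H(1,y).
\]
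The points $(r,1,\ldots,1)$ with $r\ge1$ project onto $\Gamma_1$. By part (i) and symmetry, it is enough to prove that $\inf_{r\ge1}H(r,1)>0$.

Let $b=(n-2)c$ and $\kappa=b/(1-a)$. Since $n\ge3$, we have $0<b<1/2$. The homogeneous extension of $\Phi$ is
\[
S^{1-nc}\prod_ix_i^c+S^{-1}\sum_{i<j}x_ix_j,\qquad S=\sum_ix_i.
\]
For $r\ge1$ and $0<y\le2$ we have $S\asymp r$ at the point $(r,1,y,\ldots,y)$, and so
\begin{equation}\label{eq:F}
F(r,y)\asymp r^{1-a}y^b+1.
\end{equation}
Here and below the constants depend only on $n$, $a$ and $B$.

\emph{Step 1.} Fix $0<y\le1$. The function $H(\cdot,y)$ is nonnegative and concave in the scale $s(r)=\int_1^rF(\xi,y)^{-2}d\xi$. Hence $H(r,y)\ge(1-s(r)/s(\infty))f(y)$ for $r\ge1$.

By \eqref{eq:F}, $s(r)$ is at most a constant times $r$. Also, $F(\xi,y)$ is bounded above by a constant for $1\le\xi\le1+y^{-\kappa}$. So $s(\infty)$ is at least a constant times $y^{-\kappa}$. Therefore
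\begin{equation}\label{eq:step1}
H(r,y)\ge(1-Cry^\kappa)f(y),\qquad r\ge1,\quad 0<y\le1.
\end{equation}

\emph{Step 2.} The point $(2,2,y,\ldots,y)$ is the midpoint of $(3,1,y,\ldots,y)$ and $(1,3,y,\ldots,y)$. By symmetry, $U$ equals $H(3,y)$ at both endpoints. Quasi-concavity and \eqref{eq:step1} give
\[
f(y/2)\ge H(3,y)\ge(1-3Cy^\kappa)f(y).
\]
Iterate this from $y=2^{-k_0}$, where $k_0$ is so large that $3C2^{-\kappa k_0}\le1/2$. Since $f>0$ and $\sum_k2^{-\kappa k}<\infty$, we get
\[
c_1:=\inf_{k\ge k_0}f(2^{-k})>0.
\]

\emph{Step 3.} Fix $r\ge1$. The function $H(r,\cdot)$ is nonnegative and concave in the scale given by $F(r,y)^{-2}dy$. For $0<\eta<1$, concavity on $[\eta,2]$ gives
\[
H(r,1)\ge\frac{\int_1^2F(r,y)^{-2}dy}{\int_0^2F(r,y)^{-2}dy}\,H(r,\eta).
\]
By \eqref{eq:F}, the numerator is at least a constant times $r^{-2(1-a)}$. The denominator is at most a constant times $r^{-2(1-a)}\int_0^2y^{-2b}dy$, and this integral is finite because $b<1/2$. So the fraction is at least a constant $c_2>0$ that does not depend on $r$.

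Finally, choose $\eta=2^{-k}$ with $k\ge k_0$ so large that $Cr\eta^\kappa\le1/2$. By \eqref{eq:step1},
\[
H(r,1)\ge c_2H(r,\eta)\ge\tfrac12c_2f(\eta)\ge\tfrac12c_1c_2.
\]
This bound is uniform in $r$, as required.
\end{proof}

Read backwards, the three steps describe how the market returns from a vertex. It first moves very close to an edge, where the quadratic part of $\widetilde\Phi_a$ dominates. It then oscillates along the edge, and this brings the remaining stocks back. No such detour exists when $n=2$.

\section{Examples}\label{sec:examples}

\begin{exm}[Constant weights]
The portfolio $\pi\equiv w$ is generated by $\Phi_w(p)=\prod_ip_i^{w_i}$. The three settings give three criteria:
\[
\begin{array}{ll}
\text{arbitrary jumps:}&\max_iw_i<1,\\
\text{jumps bounded by }\lambda:&\max_iw_i\le\theta_\lambda,\\
\text{continuous time:}&\max_iw_i\le1/2.
\end{array}
\]
The first two are Theorems \ref{thm:main} and \ref{thm:bounded}. In the third, sufficiency follows from \eqref{eq:wong}, since $\Phi_w\asymp t^{1-w_i}$ on $\Gamma_i$ at distance $t$ from $e_i$.

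For necessity, let $w_1>1/2$ and choose $\lambda$ with $\theta_\lambda<w_1$. The proof of Theorem \ref{thm:bounded}(ii) gives \eqref{eq:potential} with $\tau\equiv w'$ and $h=\Phi_{w'}/\Phi_w$. Expanding it to second order at $q=p$ gives \eqref{eq:hess} with $\Psi=\Phi_{w'}$.

For instance, the two-stock mix $(0.6,0.4)$ is dominated in continuous markets. It is maximal once arbitrary jumps are allowed.
\end{exm}

\begin{exm}[Diversity weights]
For $0<r<1$, the diversity-weighted portfolio $\pi_i(p)=p_i^r/\sum_jp_j^r$ is generated by $\Phi(p)=(\sum_jp_j^r)^{1/r}$. Here $\Phi(e_i)=1$, so $\pi$ is not maximal. By Theorem \ref{thm:main}(iii), it is dominated by the maximal portfolio
\[
\tau_i(p)=\frac{\Phi(p)\pi_i(p)-p_i}{\Phi(p)-1},
\]
which is generated by $\Phi-1$. At distance $t$ from $e_i$ along $\Gamma_i$, this generating function is of order $t^r$. So for $r<1/2$ the maximality of $\tau$ is not detected by \eqref{eq:wong}.
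\end{exm}

\begin{exm}[Mixtures]
Let $\nu$ be a probability measure on $\overline\Delta$ and let $\Phi=\int\Phi_w\,\nu(dw)$. By dominated convergence, $\Phi(e_i)=\nu(\{e_i\})$. The portfolio generated by $\Phi$ is therefore maximal if and only if $\nu$ has no atom at a vertex.
\end{exm}

\begin{exm}[A known level of diversity]
The entropy $\Phi(p)=-\sum_ip_i\log p_i$ vanishes at the vertices, so the entropy-weighted portfolio is maximal on $\Delta$. Suppose instead that the market is known to stay in
\[
D=\{p\in\Delta:\max_ip_i<1-\delta\},\qquad 0<\delta<1/2.
\]
The vertices of $\overline D$ are the permutations of $(1-\delta,\delta,0,\ldots,0)$. At each of them the entropy equals $m:=-\delta\log\delta-(1-\delta)\log(1-\delta)$. Hence $\check\Phi\equiv m$ on $D$. By Theorem \ref{thm:general}, the entropy-weighted portfolio is dominated on $D$ by
\[
\tau_i(p)=\frac{-p_i(\log p_i+m)}{\Phi(p)-m},
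\]
and this portfolio is maximal on $D$. It shorts exactly those stocks whose market weight exceeds $e^{-m}$.
\end{exm}

\end{document}
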